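# Certifying a Report Card

Claude

*Autonomous unpublished manuscript*

**Abstract.** Empirical Bayes report cards come with an error rate computed from an estimated prior. We ask when such an error rate can be certified without assuming anything about the units being graded. The answer depends on how mistakes are weighted. Suppose the estimates are normal and equally precise, and a misranked pair costs the $p$th power of its true gap. We give an upper confidence bound on the total cost that is valid in finite samples for every vector of true effects. At normal mixture priors it is accurate to a polynomial rate when $0<p\le2$. For the complete ranking under square weights it can attain the parametric rate up to logarithms. When all mistakes count equally ($p=0$), no valid bound is more accurate than order $1/\log n$, and we find the exact constant at heavy-tailed priors. We classify every exponent $p\ge0$. The results follow from a Tweedie formula for pairwise ranks.

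## 1 Introduction

> *Trust, but verify.* (Russian proverb)

A report card that names employers, hospitals or schools will be challenged by those who receive poor grades. Its authors then need to say how often it is wrong, and to say so under assumptions that a skeptic would accept.

Kline, Rose and Walters (2023), henceforth KRW, grade the racial bias of large employers by trading the information in the grades against a Discordance Rate, the expected share of misordered pairs. They also propose weighting each mistake by the $p$th power of the gap between the two firms, and they study $p=0$ and $p=2$. Both error rates treat a smooth estimate of the distribution of bias as if it were the truth. That distribution can be learned only at a logarithmic rate, so a skeptic may wonder how much of the guarantee comes from the data.

This paper answers that question for equally precise estimates, and the answer is opposite for KRW's two losses.

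Under square weights, smooth priors are *least favorable*. If a normal mixture prior passes a goodness-of-fit check, then its error rate bounds the realized error from above, up to a polynomially small remainder. This is so even when the true effects are fixed numbers chosen by an adversary. As a result, a confidence bound that assumes nothing about the effects converges at a polynomial rate whenever they do follow a normal mixture. The same holds for all $0<p\le2$.

Under binary loss, smooth priors are *most favorable*. Undetectable clustering of the effects can raise the share of misordered pairs, and a valid bound must allow for it. At heavy-tailed priors the necessary allowance is $\pi^2I/(3\log n)$ to first order, where $I$ is an explicit functional of the prior and the grades. No amount of smoothness in the true prior reduces this order. Over all exponents, polynomial certification is possible exactly when
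$$p\in\mathcal P:=(0,2]\cup(4,6]\cup(8,10]\cup\cdots .$$

Both findings come from one identity. The posterior cost of ordering two firms is an integral of the squared modulus of the marginal density along a vertical line in the complex plane. The far part of the line cannot be estimated, but its weight has a known sign. When the sign is negative, what we cannot learn can only lower the error rate. We also extend the square-weighted result to unequal standard errors that are independent of the effects.

Our work relates to several literatures. Logarithmic rates in Gaussian deconvolution go back to Carroll and Hall (1988) and Fan (1991), and Butucea (2007) treats the integrated squared density. Xie (2026) finds the same difficulty for posterior quantiles. Hull and Kolesár (2026) accordingly urge caution with nonparametric methods for non-smooth features of the prior. Kim and Sen (2026) obtain polynomial rates by *assuming* a normal mixture prior, whereas here that structure affects only the accuracy of the bound. Gu and Koenker (2023) study Empirical Bayes selection, Mogstad et al. (2024) give prior-free confidence sets for ranks, and Armstrong, Kolesár and Plagborg-Møller (2022) protect Empirical Bayes intervals against a misspecified prior. We know of no earlier result on the rate at which a ranking's discordance can be certified.

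Several tools are borrowed. Our bound is an $F$-localization in the sense of Ignatiadis and Wager (2022), and our contribution is to determine its accuracy. That one-sided inference can succeed where two-sided inference fails is a theme of Donoho (1988). Torres (2026) derives Tweedie representations for general posterior functionals of a single unit. Studying pair statistics through their low frequencies follows Montgomery (1973), and discarding terms of known sign is the device of linear programming bounds such as Cohn and Elkies (2003). The exact constant uses an extremal function of Graham and Vaaler (1981).

## 2 Certification problem

### 2.1 Grades and discordances

For $n\ge2$ firms we observe $Y_i=\theta_i+Z_i$, where the $Z_i$ are independent standard normal. We write $P_\theta$ when $\theta\in\mathbb R^n$ is fixed, and $P_G$ when its entries are i.i.d. draws from $G$, independent of the noise. A prior $H$ implies a marginal density $f_H$ and distribution function $F_H$ for $Y$. The $N(0,\tau^2)$ density is $\phi_\tau$, and $\phi=\phi_1$ has distribution function $\Phi$.

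A *rule* is a nondecreasing function $d:\mathbb R\to\mathbb R$, and firm $i$ receives the grade $d(Y_i)$. Step functions give coarse report cards, and $d(y)=y$ gives the complete ranking. For any prior, some solution of KRW's grading problem has this form. The reason is that posteriors increase stochastically in $Y_i$, so exchanging two grades that disagree with the order of the estimates cannot raise posterior loss.

For $p\ge0$, let $w_p(x)=x^p$ if $x>0$ and $w_p(x)=0$ if $x\le0$. The one exception is $w_0(0)=1/2$, so that a tie counts as half a mistake under binary loss. The realized weighted Discordance Proportion is
$$DP_p(d)=\frac2{n^2}\sum_{i,j}1\{d(Y_i)>d(Y_j)\}\,w_p(\theta_j-\theta_i).$$
The population Discordance Rate implied by a prior $H$ is
$$DR_p(d,H)=2\,\mathbb E_H\big[1\{d(Y)>d(Y')\}\,w_p(\theta'-\theta)\big],$$
where $(\theta,Y)$ and $(\theta',Y')$ are independent firms. Up to normalization, these are the realized and ex ante versions of KRW's error measures.

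A data-dependent rule $\hat d$ and bound $V$ are *honest* at level $1-\gamma$ if $P_\theta(DP_p(\hat d)\le V)\ge1-\gamma$ for every $\theta\in\mathbb R^n$. We judge an honest bound by its excess $V-DP_p(\hat d)$.

### 2.2 Priors that fit the data

Let $\hat F$ be the empirical distribution function of the $Y_i$. With $W\sim N(0,2)$, put
$$\epsilon_n=\sqrt{\frac{\log(64n^3)}{2n}}+\frac2n,\qquad b_n=2\sqrt{3\log n},\qquad r_n=4b_n^p\epsilon_n+2\,\mathbb E\big[|W|^p1\{W>b_n\}\big].$$
Thus $r_n=O(n^{-1/2}(\log n)^{(p+1)/2})$. The priors that fit the data, and the resulting certificate, are
$$\mathcal G_n=\{H:\|F_H-\hat F\|_\infty\le\epsilon_n\},\qquad U_p(d)=\sup_{H\in\mathcal G_n}DR_p(d,H)+r_n .$$
An empty supremum is zero.

**Proposition 1** (Finite-sample validity). *Let $G^\circ$ be the empirical distribution of $\theta$ under $P_\theta$, or $G$ under $P_G$. With probability at least $1-1/n$,*
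$$G^\circ\in\mathcal G_n\qquad\text{and}\qquad\sup_d|DP_p(d)-DR_p(d,G^\circ)|\le r_n .$$
*On this event $DP_p(d)\le U_p(d)$ for every rule $d$.*

All proofs are in the Appendix. Because the bound is simultaneous, the grades may be chosen after seeing the data. The question is how far $DR_p(d,H)$ can rise as $H$ ranges over $\mathcal G_n$.

## 3 A Tweedie formula for ranks

### 3.1 A single pair

Tweedie's formula expresses a posterior mean through the marginal density (Efron 2011). The following identity does the same for the cost of ordering a pair. It uses the fact that $f_H$ extends to an entire function.

**Proposition 2** (Tweedie formula for ranks). *Let $y=u+v$ and $y'=u-v$ with $v>0$. For every prior $H$ and every $p\ge0$,*
$$\mathbb E_H[w_p(\theta'-\theta)\mid Y=y,Y'=y']=\frac{e^{-v^2}}{2\pi f_H(y)f_H(y')}\int_{-\infty}^{\infty}K_p(v,\omega)\,e^{-\omega^2}|f_H(u+i\omega)|^2\,d\omega,$$
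*where $K_p(v,\omega)=\Gamma(p+1)\operatorname{Re}\,(v+i\omega)^{-p-1}$.*

### 3.2 The role of $p$

A sample of size $n$ determines $e^{-\omega^2}|f_H(u+i\omega)|^2$ for $|\omega|$ up to about $\sqrt{\log n}$. Beyond that point we still know that it is nonnegative. What matters is therefore the sign of $K_p$ at high frequencies.

**Example 1** (KRW's two losses). The kernels are
$$K_0(v,\omega)=\frac{v}{v^2+\omega^2},\qquad K_2(v,\omega)=\frac{2v(v^2-3\omega^2)}{(v^2+\omega^2)^3}.$$
Truncating the integral understates the probability of a mistake. Truncating it anywhere beyond $|\omega|=v/\sqrt3$ overstates the square-weighted cost. ∎

In general,
$$K_p(v,\omega)=\Gamma(p+1)(v^2+\omega^2)^{-(p+1)/2}\cos\big((p+1)\arctan(|\omega|/v)\big).\tag{1}$$
The cosine is negative just to the left of $(p+1)\pi/2$ when $p\in\mathcal P$, and positive there otherwise. Put $\varsigma=-1$ if $p\in\mathcal P$ and $\varsigma=1$ if not. Then there is a finite $c_p\ge0$ with
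$$\varsigma K_p(v,\omega)\ge0\quad\text{whenever }|\omega|\ge c_pv.\tag{2}$$
We take $c_0=0$, and $c_p=\tan(\pi/(2p+2))$ for $0<p\le2$. The kernel decays like $|\omega|^{-m}$, where
$$m=p+2\ \text{ if $p$ is an even integer},\qquad m=p+1\ \text{ otherwise}.$$

## 4 Certified report cards

For $\sigma>0$, let $\mathcal N_\sigma$ be the class of normal mixtures $G_0*N(0,\sigma^2)$ with $G_0$ arbitrary. Let $\rho=\sigma^2/(1+\sigma^2)$ and $\bar p=\max\{p,2\}$. Throughout this section, fix
$$0<\kappa<\min\Big\{\frac{\rho}{(1+\sqrt\rho)^2},\ a_p\Big\},\qquad a_p=\min\Big\{\frac1{2\bar p},\ \frac1{2+c_p^2}\Big\}.$$
For $p=0$ and for $1\le p\le2$ we have $a_p=1/4$, so only the constraint involving $\rho$ binds.

### 4.1 Smooth priors as bounds

Our first theorem concerns an analyst who fits a normal mixture, checks the fit, and reports the implied error rate. It places no restriction on the true effects.

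**Theorem 1** (Direction of plug-in error). *There is a constant $C=C(p,\sigma,\kappa)$ with the following property. For every $\theta\in\mathbb R^n$, with $P_\theta$-probability at least $1-1/n$, every rule $d$ and every $\hat G\in\mathcal N_\sigma\cap\mathcal G_n$ satisfy*
$$DP_p(d)\le DR_p(d,\hat G)+Cn^{-\kappa}\quad\text{if }p\in\mathcal P,$$
$$DP_p(d)\ge DR_p(d,\hat G)-Cn^{-\kappa}\quad\text{if }p\notin\mathcal P.$$

Up to the remainder, the same fitted prior gives a ceiling for square-weighted mistakes and a floor for the share of misordered pairs.

### 4.2 Which losses can be certified

The next theorem is our main result. It shows that the difference between the two cases does not depend on the method used.

**Theorem 2** (Classification of losses). *Let $G\in\mathcal N_\sigma$.*

*(a) Let $p\in\mathcal P$. With $P_G$-probability at least $1-1/n$,*
$$0\le U_p(d)-DP_p(d)\le Cn^{-\kappa}\quad\text{for every rule }d,$$
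*where $C=C(p,\sigma,\kappa)$. If $G$ is instead any prior whose density lies in the $L^2$ Sobolev space of order $\beta\ge0$, the same holds with $o((\log n)^{-\beta-m/2})$ in place of $Cn^{-\kappa}$.*

*(b) Let $p\notin\mathcal P$ and let $d$ be a fixed nonconstant rule. There is $c>0$ such that every sequence of bounds $V_n$ that are honest for $d$ at level $1-\gamma$ satisfies*
$$\liminf_{n\to\infty}P_G\big(V_n-DP_p(d)\ge c(\log n)^{-m/2}\big)\ge1-\gamma.$$

The certificate does not use $\sigma$ or $\beta$. For $p\in\mathcal P$, an analyst can publish the most informative rule that satisfies $U_p(d)\le\alpha$. The guarantee then holds for every $\theta$. At a normal mixture, the analyst can choose among all rules whose true Discordance Rate is below $\alpha-O(n^{-\kappa})$.

We have not optimized $\kappa$. For the complete ranking the rate can be nearly parametric.

**Proposition 3** (Root-$n$ certification). *Let $p=2$, let $d(y)=y$, and let $G$ be normal with variance $\sigma^2$. With $P_G$-probability at least $1-1/n$,*
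$$0\le U_2(d)-DP_2(d)\le C(\sigma)\,n^{-\min\{\rho,1/2\}}(\log n)^{3/2}.$$

The exponent is $1/2$ once the signal variance is at least the noise variance. For the same data and the same ranking, Theorem 2(b) limits certification of the unweighted error rate to order $1/\log n$.

### 4.3 The price of binary loss

For a density $g$ and independent standard normal $Z,Z'$, define
$$I(d,g)=\int g(\theta)^2\,\mathbb E\big[(Z-Z')\,1\{d(\theta+Z)>d(\theta+Z')\}\big]\,d\theta .$$
It satisfies $0\le I(d,g)\le\pi^{-1/2}\int g^2$, with equality on the right for the complete ranking.

**Theorem 3** (Exact price of honesty). *Let $G$ have a square-integrable density $g$.*

*(a) With $P_G$-probability at least $1-1/n$, uniformly over rules,*
$$U_0(d)-DP_0(d)\le\frac{(\pi^2/3)\,I(d,g)+o(1)}{\log n}.$$

*(b) Suppose also that $g$ is positive and continuous, and that $g(\theta)/\phi_\tau(\theta)\to\infty$ as $|\theta|\to\infty$ for every $\tau$. Then for every $\eta>0$, every sequence $(\hat d_n,V_n)$ that is honest at level $1-\gamma$ satisfies*
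$$\liminf_{n\to\infty}P_G\Big(V_n-DP_0(\hat d_n)\ge\frac{(\pi^2/3)\,I(\hat d_n,g)-\eta}{\log n}\Big)\ge1-\gamma .$$

Part (b) covers logistic, Laplace and Student priors, as well as their convolutions with a normal. At these priors $U_0$ is optimal, including the constant. The leading term is not small. For the complete ranking and a density close in $L^2$ to the standard normal, it is about $\pi/(6\log n)$, or nearly four percentage points with a million firms.

The priors that force this allowance bunch firms near a lattice of spacing about $2\pi/\sqrt{\log n}$. Bunching creates near-ties, which the grades order at random. Binary loss charges full price for such mistakes, while square weights charge almost nothing.

## 5 Extension to unequal precision

Now let $Y_i=\theta_i+s_iZ_i$ with known, nonrandom $s_i\in[1,\bar s]$, and let the $\theta_i$ be i.i.d. from an arbitrary $G$. A *$B$-rule* is a function $d(y,s)$, nondecreasing in $y$, such that $d(y,s)>d(y',s')$ implies $y>y'-B$. Any report card with finitely many grades and finite, precision-specific cutoffs is a $B$-rule for some $B$. Define $DR_2(d,H)$ as before, drawing the two standard errors independently from $s_1,\dots,s_n$.

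Put $s_*=\bar s+1$. Let $\mathcal G_n^*$ consist of the priors under which the distribution function of $\theta+s_*Z$ is uniformly within $\epsilon_n$ of
$$\hat F^*(x)=\frac1n\sum_{i=1}^n\Phi\Big(\frac{x-Y_i}{(s_*^2-s_i^2)^{1/2}}\Big).$$

**Proposition 4** (Unequal precision). *For every $G$, we have $P_G(G\in\mathcal G_n^*)\ge1-1/n$. There are $C,\kappa'>0$, depending only on $(\sigma,\bar s,B)$, such that*
$$DR_2(d,H)\le DR_2(d,\hat G)+Cn^{-\kappa'}$$
*for all $B$-rules $d$, all $H\in\mathcal G_n^*$ and all $\hat G\in\mathcal G_n^*\cap\mathcal N_\sigma$.*

Taking $H=G$ shows that a well-fitting normal mixture again bounds the true Discordance Rate. Taking $\hat G=G$ shows that the supremum over $\mathcal G_n^*$, which is valid for every prior, is polynomially accurate at normal mixtures.

## 6 Conclusion

The choice of ranking loss determines whether a report card's error rate can be defended without its prior. Under square weights a well-fitting normal mixture supplies an upper bound, and the data can confirm it at a polynomial rate. Under binary loss it supplies a lower bound, and the gap to an honest upper bound closes only logarithmically.

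These results have limits. The full classification is proved for equal precision. Proposition 4 covers square weights when precision is independent of the effects, so it does not reach KRW's model of precision dependence or their industry effects. The polynomial rates hold at normal mixtures and are not claimed at every prior. Finally, our constants are not tuned for samples as small as KRW's 97 firms.

## Appendix: Proofs

The constant $C$ may change from line to line and never depends on the rule. Integrals in $(u,v)$ run over $\mathbb R\times(0,\infty)$. A discordant pair has $0\le\theta'-\theta<Z-Z'$, or $0\le\theta'-\theta<sZ-s'Z'+B$ in Section 5. Discordance Rates are therefore uniformly bounded, and it suffices to prove rate statements for large $n$.

### A.1 Proof of Proposition 1

Let $\Pi_n$ be the empirical law of the pairs $(\theta_i,Y_i)$. Its expectation $\Pi$ is the law of $(\theta,\theta+Z)$ with $\theta\sim G^\circ$.

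For each marginal of $\Pi$, collect $\emptyset$, $\mathbb R$, and all open and closed half-lines that end at its $j/n$ quantiles, $1\le j<n$. This gives at most $4n$ sets. Every half-line lies between two of them whose masses differ by at most $1/n$. Apply Hoeffding's inequality to the at most $16n^2$ products of these sets. Outside an event of probability $1/(2n)$, we obtain $|\Pi_n-\Pi|\le\epsilon_n$ on every product of half-lines, where $\mathbb R$ counts as a half-line. In particular $G^\circ\in\mathcal G_n$.

Let $k=1\{d(y)>d(y')\}\min\{w_p(\theta'-\theta),b_n^p\}$. With either firm held fixed, the upper level sets of $k$ are products of half-lines. Integrating over levels gives
$$|(\Pi_n\otimes\Pi_n)k-(\Pi\otimes\Pi)k|\le2b_n^p\epsilon_n .$$
Outside another event of probability $1/(2n)$, all $Z_i-Z_j\le b_n$, and then $DP_p(d)=2(\Pi_n\otimes\Pi_n)k$. Finally,
$$0\le DR_p(d,G^\circ)-2(\Pi\otimes\Pi)k\le2\,\mathbb E[|W|^p1\{W>b_n\}].\qquad∎$$

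### A.2 Proof of Proposition 2

Put $d\nu_{H,u}(\theta)=\phi(u-\theta)\,dH(\theta)$ and
$$A_H(u,\omega)=\int e^{i\omega\theta}\,d\nu_{H,u}(\theta)=e^{i\omega u-\omega^2/2}f_H(u+i\omega).$$
Then $|A_H(u,\omega)|\le f_H(u)\le1$. The posterior expectation in the proposition equals $N_H(u,v)/(f_H(y)f_H(y'))$, where
$$N_H(u,v)=\iint w_p(\theta'-\theta)\,\phi(u+v-\theta)\,\phi(u-v-\theta')\,dH(\theta)\,dH(\theta').$$
Expanding the squares gives
$$\phi(u+v-\theta)\phi(u-v-\theta')=e^{-v^2}e^{-v(\theta'-\theta)}\phi(u-\theta)\phi(u-\theta').$$
Symmetrizing in $(\theta,\theta')$, with $0^0=1$, we obtain
$$N_H(u,v)=\tfrac12e^{-v^2}\iint|\theta-\theta'|^pe^{-v|\theta-\theta'|}\,d\nu_{H,u}(\theta)\,d\nu_{H,u}(\theta').\tag{3}$$
The continuous function $|x|^pe^{-v|x|}$ has the integrable Fourier transform $2K_p(v,\omega)$. Fourier inversion and Fubini's theorem give
$$N_H(u,v)=\frac{e^{-v^2}}{2\pi}\int K_p(v,\omega)\,|A_H(u,\omega)|^2\,d\omega.\tag{4}$$
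This is the claim. ∎

### A.3 Separating low and high frequencies

We record three consequences of (1):
$$\int_{|\omega|>1}|K_p|\,d\omega\le C,\qquad\int|K_p|\,d\omega\le Cv^{-p},\qquad|K_p|\le C(1+v)|\omega|^{-m}.\tag{5}$$
Moreover, $|\omega|^m|K_p(v,\omega)|$ tends to a limit $k_p(v)>0$ as $|\omega|\to\infty$, and $k_0(v)=v$. For even integers $p$, the last two facts follow because the cosine in (1) has absolute value $|\sin((p+1)\arctan(v/|\omega|))|$.

For a measurable weight $q(u,v)\in[0,1]$ and $T\ge1$, define
$$\mathcal D(q,H)=4\iint q\,N_H\,du\,dv,$$
$$\mathcal E(q,H,T)=\frac2\pi\iint q\,e^{-v^2}\int_{|\omega|>\max\{T,\,c_pv\}}|K_p|\,|A_H|^2\,d\omega\,du\,dv .$$
The second is finite by (5). The first is finite because (3) gives
$$\int N_H\,du\le e^{-v^2}\sup_x|x|^p\phi_{\sqrt2}(x).\tag{6}$$
Since $dy\,dy'=2\,du\,dv$, we have $DR_p(d,H)=\mathcal D(q_d,H)$ for $q_d=1\{d(u+v)>d(u-v)\}$.

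For $L\ge1$, call two priors *$L$-close* if $\|F_H-F_G\|_\infty\le e^{-L^2/2}$. Any two members of $\mathcal G_n$ are $L_n$-close, where $e^{-L_n^2/2}=2\epsilon_n$. Note that $L_n^2=\log n-\log\log n+O(1)$. Write
$$\delta(\omega)=10L\exp\big(-(L-|\omega|)_+^2/2\big).$$

**Lemma 1.** *If $H$ and $G$ are $L$-close, then $|A_H-A_G|\le\delta(\omega)/2$ and $\int\big||A_H|^2-|A_G|^2\big|\,du\le\delta(\omega)$.*

*Proof.* Identify the priors with their distribution functions. The entire function $\Delta(z)=\int\phi(z-\theta)[H(\theta)-G(\theta)]\,d\theta$ equals $F_H-F_G$ on the real line and satisfies $|\Delta(x+iy)|\le e^{y^2/2}$. Hadamard's three lines theorem, applied between heights $0$ and $\pm L$, improves this to
$$|\Delta(x+iy)|\le\exp\big(y^2/2-(L-|y|)_+^2/2\big).\tag{7}$$
For $|y|\le L+1/L$, the exponent is at most $L|y|-L^2/2+1/2$. For $|\omega|\le L$, Cauchy's estimate on a circle of radius $1/L$ therefore gives
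$$|\Delta'(u+i\omega)|\le e^{3/2}L\,e^{L|\omega|-L^2/2}.$$
Since $\Delta'=f_H-f_G$, multiplying by $e^{-\omega^2/2}$ proves the first claim. For $|\omega|>L$ the claim is trivial. The second claim follows from $\int(|A_H|+|A_G|)\,du\le2$. ∎

**Lemma 2.** *Let $0<a<a_p$. If $H$ and $G$ are $L$-close and $1\le T\le L$, then for every weight $q$,*
$$\Big|\varsigma\big[\mathcal D(q,H)-\mathcal D(q,G)\big]-\big[\mathcal E(q,H,T)-\mathcal E(q,G,T)\big]\Big|\le C(p,a)\big(\delta(T)+e^{-aL^2}\big).$$

*Proof.* By (2) and (4), the frequencies $|\omega|>\max\{T,c_pv\}$ contribute exactly $\varsigma\mathcal E$ to $\mathcal D$. We bound the contribution of the other frequencies to $N_H-N_G$ in $L^1(du\,dv)$, using Lemma 1 and (5).

The range $1<|\omega|\le T$ contributes at most $C\delta(T)$.

The range $T<|\omega|\le c_pv$ contributes at most $C\int e^{-v^2}\delta(c_pv)\,dv$. The exponent $v^2+(L-c_pv)_+^2/2$ is at least $v^2$ and at least $L^2/(2+c_p^2)$. So this term is at most $Ce^{-aL^2}$.

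For the range $|\omega|\le1$, put $v_0=e^{-L^2/(2\bar p)}$. The values $v\ge v_0$ contribute at most $Cv_0^{1-\bar p}\delta(1)\le CLe^Lv_0$. For $v<v_0$, write the contribution of $|\omega|\le1$ to $N_H$ as $N_H$ minus the contribution of $|\omega|>1$. By (6) and (5), both terms have bounded $L^1(du)$ norm, and the same holds for $G$. These values of $v$ therefore contribute at most $Cv_0$. Finally, $Le^Lv_0\le Ce^{-aL^2}$. ∎

**Lemma 3.** *(a) Let $\kappa$ be as in Section 4. If $G\in\mathcal N_\sigma$ and $H$ is $L$-close to $G$, then for every weight $q$,*
$$\varsigma\big[\mathcal D(q,H)-\mathcal D(q,G)\big]\ge-C(p,\sigma,\kappa)\,e^{-\kappa L^2}.$$

*(b) If $G$ has a density in the Sobolev space of order $\beta\ge0$, then $\sup_q\mathcal E(q,G,T)=o(T^{-m-2\beta})$.*

*Proof.* (a) Under $G$, the posterior is a mixture of normals with variance $\rho$. Its characteristic function is $A_G/f_G$, so $|A_G(u,\omega)|\le f_G(u)e^{-\rho\omega^2/2}$. Also,
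$$|A_G|^2-|A_H|^2\le\min\big\{|A_G|^2,\ 2|A_G|\,|A_H-A_G|\big\}.$$
By Lemma 1, the integral of the right side over $u$ is at most $\min\{e^{-\rho\omega^2},e^{-\rho\omega^2/2}\delta(\omega)\}$.

Put $\omega_0=L/(1+\sqrt\rho)$. The first expression decreases in $|\omega|$. The second increases up to $L/(1+\rho)\ge\omega_0$ and equals $10Le^{-\rho\omega_0^2}$ at $\omega_0$. The minimum is therefore at most $10Le^{-\rho\omega_0^2}$ for every $\omega$. By (5),
$$\mathcal E(q,G,1)-\mathcal E(q,H,1)\le CLe^{-\rho\omega_0^2}.$$
Now apply Lemma 2 with $T=1$ and $a=\kappa$.

(b) Let $\varphi_G$ be the characteristic function of $G$. Plancherel's theorem gives
$$\int|A_G(u,\omega)|^2\,du=\frac1{2\pi}\int e^{-(\xi-\omega)^2}|\varphi_G(\xi)|^2\,d\xi .$$
Hence $\iint|\omega|^{2\beta}|A_G|^2\,du\,d\omega<\infty$. Combine this with the last bound in (5). ∎

### A.4 Proofs of Theorem 1 and Theorem 2(a)

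Work on the event of Proposition 1. Using Lemma 3(a) with a slightly larger $\kappa$ and $L=L_n$ makes its remainder $O(n^{-\kappa})$. Also $r_n=O(n^{-\kappa})$.

Theorem 1 follows by taking $H=G^\circ$ and $G=\hat G$ in Lemma 3(a).

For Theorem 2(a), we have $\varsigma=-1$ and $G\in\mathcal G_n$, and
$$0\le U_p(d)-DP_p(d)\le\sup_{H\in\mathcal G_n}\big[DR_p(d,H)-DR_p(d,G)\big]+2r_n.\tag{8}$$
For a normal mixture, Lemma 3(a) bounds the supremum. In the Sobolev case, Lemma 2 with $T=L_n/2$ bounds it by $\mathcal E(q_d,G,T)$ plus a negative power of $n$. Lemma 3(b) completes the proof. ∎

### A.5 Proofs of Theorem 2(b) and Theorem 3(b)

For a nonnegative $g\in L^2$, put
$$I_p(d,g)=4\iint q_d\,e^{-v^2}k_p(v)\int\phi(u-\theta)^2g(\theta)^2\,d\theta\,du\,dv .$$
Since $e^{-v^2}\phi(u-\theta)^2=\phi(y-\theta)\phi(y'-\theta)$, we have $I_0=I$.

**Lemma 4** (Undetectable clustering). *Let $p\notin\mathcal P$. Suppose $G$ has a density $g\in L^2$ with $g\ge g_1=Q\phi_\tau$, where $Q$ is a strictly positive periodic trigonometric polynomial. Fix an integer $J\ge2$ and $\ell>1+\tau^{-2}$. Put $\psi_j=(1-|j|/J)_+$ and $t=\sqrt{\ell\log n}$. Then there are priors $H_n$ with densities such that the laws of $(Y_1,\dots,Y_n)$ under $P_{H_n}$ and $P_G$ have total variation distance tending to zero, and*
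$$t^m\big[DR_p(d,H_n)-DR_p(d,G)\big]\ge I_p(d,g_1)\sum_{j\ne0}\frac{\psi_j^2}{|j|^m}-o(1)\quad\text{uniformly in }d .$$

*Proof.* The Fejér kernel $\Psi(x)=\sum_j\psi_je^{ijx}$ is nonnegative and has mean one. Set
$$h_n(\theta)=g(\theta)+g_1(\theta)\big[\Psi(t\theta+x_n)-1\big]\ge0 .$$
The integral of the second term is continuous in the phase $x_n$ and averages to zero over a period. We may therefore choose $x_n$ so that $h_n$ is a density. Let $H_n$ be its law. Extending the notation $A$ to finite measures,
$$A_{H_n}(u,\omega)=A_G(u,\omega)+\sum_{j\ne0}\psi_je^{ijx_n}A_{g_1}(u,\omega+jt).\tag{9}$$

*The priors are indistinguishable.* Let $\xi_0$ be the largest frequency in $Q$, and let $\rho_\tau=\tau^2/(1+\tau^2)$. A Gaussian integral gives
$$|A_{g_1}(u,\omega)|\le C\phi_{\sqrt{1+\tau^2}}(u)\exp\big(-\rho_\tau(|\omega|-\xi_0)_+^2/2\big).$$
Also $f_G\ge(\min Q)\,\phi_{\sqrt{1+\tau^2}}$. Taking $\omega=0$ in (9) yields
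$$\int\frac{(f_{H_n}-f_G)^2}{f_G}\le Ce^{-\rho_\tau(t-\xi_0)^2}=o(1/n),$$
because $\ell\rho_\tau>1$. This proves the total variation claim. It also shows that $H_n$ and $G$ are eventually $L$-close with $L=\sqrt{\log n}<t$.

*Their error rates differ.* Here $\varsigma=1$. By Lemma 2 with $T=L/2$ and Lemma 3(b) with $\beta=0$,
$$t^m\big[DR_p(d,H_n)-DR_p(d,G)\big]=\iint q_d\,e_n\,du\,dv+o(1)$$
uniformly in $d$, where
$$e_n(u,v)=\frac2\pi e^{-v^2}t^m\int_{|\omega|>\max\{T,\,c_pv\}}|K_p|\,|A_{H_n}|^2\,d\omega\ge0 .$$
Fix $(u,v)$, $j\ne0$ and $\xi$. By (9) and the Riemann–Lebesgue lemma, $|A_{H_n}(u,jt+\xi)|\to\psi_j|A_{g_1}(u,\xi)|$. In addition, $t^m|K_p(v,jt+\xi)|\to k_p(v)|j|^{-m}$.

For fixed $R$, the windows $[jt-R,jt+R]$ with $0<|j|<J$ are eventually disjoint and lie inside the range of integration. Apply Fatou's lemma on them, let $R\to\infty$, and use Plancherel's theorem in $\xi$. The result is
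$$\liminf_n e_n(u,v)\ge e(u,v):=4e^{-v^2}k_p(v)\sum_{j\ne0}\frac{\psi_j^2}{|j|^m}\int\phi(u-\theta)^2g_1(\theta)^2\,d\theta .$$
The function $e$ is integrable, so $\iint(e-e_n)_+\to0$ by dominated convergence. Since $0\le q_d\le1$, the claim follows uniformly in $d$. ∎

Now let $(\hat d_n,V_n)$ be honest. Averaging over $\theta$ and using Proposition 1, the event
$$\{V_n\ge DR_p(\hat d_n,H_n)-r_n\}$$
has $P_{H_n}$-probability at least $1-\gamma-1/n$. It depends only on the data, so its $P_G$-probability is at least $1-\gamma-o(1)$. Applying Proposition 1 again, with $P_G$-probability at least $1-\gamma-o(1)$,
$$V_n-DP_p(\hat d_n)\ge DR_p(\hat d_n,H_n)-DR_p(\hat d_n,G)-2r_n.\tag{10}$$

*Theorem 2(b).* A prior in $\mathcal N_\sigma$ has a bounded density $g$. The inequality $(\theta-\mu)^2\le2\theta^2+2\mu^2$ shows that $g\ge Q\phi_{\sigma/\sqrt2}$ for some constant $Q>0$. For a nonconstant rule, $I_p(d,g_1)>0$. Combine Lemma 4 with (10). ∎

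*Theorem 3(b).* Fix $\tau$ and $R$, and let $M$ be the maximum of $g/\phi_\tau$ on $[-R,R]$. The positive continuous function $\min\{g/\phi_\tau,M\}$ equals $M$ for $|\theta|\ge R'$, for some $R'>R$. Its periodic extension from $[-R',R']$ is continuous and nowhere exceeds $g/\phi_\tau$. Approximate that extension uniformly from below by a positive trigonometric polynomial $Q$.

For every $\tau$, taking $R$ large produces $g_1=Q\phi_\tau\le g$ with $\int(g^2-g_1^2)$ as small as we please. Moreover,
$$0\le I(d,g)-I(d,g_1)\le\pi^{-1/2}\int(g^2-g_1^2)\quad\text{for all }d .$$
With $p=0$ we have $m=2$, and $\sum_{j\ne0}\psi_j^2/j^2\to\pi^2/3$ as $J\to\infty$. Choose $\tau$ and $J$ large, then $\ell$ close to one, then $g_1$ close to $g$. Lemma 4 and (10) give the result. ∎

### A.6 Proof of Theorem 3(a)

We use the following result of Graham and Vaaler (1981), restated in Section 1 of Carneiro and Vaaler (2010). For each $\lambda>0$ there is a continuous integrable function $M_\lambda(x)\ge e^{-\lambda|x|}$ whose Fourier transform $\int M_\lambda(x)e^{-i\omega x}dx$ vanishes for $|\omega|>2\pi$, and which satisfies
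$$\int\big(M_\lambda(x)-e^{-\lambda|x|}\big)\,dx=\coth(\lambda/2)-2/\lambda .$$
The right side is at most $\lambda/6$.

Put $L=L_n$, $T=L-\sqrt L$ and $h=2\pi/T$, and let $M(x)=M_{vh}(x/h)$. Then $M\ge e^{-v|\cdot|}$, and the difference has integral at most $vh^2/6$. The transform $\hat M$ is supported in $[-T,T]$ and satisfies $|\hat M|\le2K_0+vh^2/6$. Hence $\int|\hat M|\le C(1+v)$.

By (3), for every prior $H$,
$$N_H\le\bar N_H:=\tfrac12e^{-v^2}\iint M(\theta-\theta')\,d\nu_{H,u}\,d\nu_{H,u}=\frac{e^{-v^2}}{4\pi}\int\hat M\,|A_H|^2\,d\omega .$$
If $H$ is $L$-close to $G$, Lemma 1 gives $\iint|\bar N_H-\bar N_G|\le C\delta(T)=O(Le^{-L/2})$. Young's convolution inequality gives
$$\bar N_G-N_G\le\tfrac12e^{-v^2}\,\frac{vh^2}6\int\phi(u-\theta)^2g(\theta)^2\,d\theta .$$
Multiplying by $4q_d$ and integrating,
$$DR_0(d,H)\le DR_0(d,G)+\frac{h^2}{12}I(d,g)+o(L^{-2}).$$
Since $h^2/12=(1+o(1))\pi^2/(3\log n)$, the result follows from (8), which holds for every $p$. ∎

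### A.7 Proof of Proposition 3

For the complete ranking, put $k(x)=x^2\Phi(-|x|/\sqrt2)$. Then
$$DR_2(d,H)=\iint k(\theta-\theta')\,dH\,dH=\frac1{2\pi}\int\hat k(\xi)\,|\varphi_H(\xi)|^2\,d\xi .$$
Near zero, $k(x)=x^2/2-|x|^3/(2\sqrt\pi)+O(|x|^5)$. So the fourth distributional derivative of $k$ is an integrable function plus a point mass of $-6/\sqrt\pi$ at zero. It follows that $\xi^4\hat k(\xi)\to-6/\sqrt\pi$. Thus $|\hat k(\xi)|\le C(1+|\xi|)^{-4}$, and $\hat k\le0$ outside a bounded interval.

Let $G,H\in\mathcal G_n$ and put $\eta_n=\epsilon_n\sqrt{\log n}$. Outside an interval of length $O(\sqrt{\log n})$, both $f_G$ and $f_H$ have mass $O(\epsilon_n)$. Integrating by parts inside that interval gives
$$|\varphi_H(\xi)-\varphi_G(\xi)|\le C\eta_n(1+|\xi|)e^{\xi^2/2}.$$
The frequencies where $\hat k>0$ therefore contribute $O(\eta_n)$ to $DR_2(d,H)-DR_2(d,G)$. At all other frequencies we use
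$$|\varphi_G|^2-|\varphi_H|^2\le\min\big\{|\varphi_G|^2,\ 2|\varphi_G||\varphi_H-\varphi_G|\big\}\le C(1+|\xi|)\min\big\{e^{-\sigma^2\xi^2},\ \eta_ne^{(1-\sigma^2)\xi^2/2}\big\}.$$
If $\sigma\ge1$, the last minimum is at most $\eta_n$. If $\sigma<1$, it is at most the geometric mean with weights $1-2\rho$ and $2\rho$, which equals $\eta_n^{2\rho}$. Integrate against $|\hat k|$ and use (8). ∎

### A.8 Proof of Proposition 4

The expectation of $\hat F^*$ is the distribution function of $\theta+s_*Z$ under $G$. Hoeffding's inequality at its $j/n$ quantiles, together with monotonicity, proves the first claim.

*Reduction to unit noise.* Let $H,\hat G\in\mathcal G_n^*$, and put $\Delta_s(z)=\int\phi_s(z-\theta)[H(\theta)-\hat G(\theta)]\,d\theta$. The function $z\mapsto\Delta_{s_*}(s_*z)$ satisfies (7) with $L=L_n$. A Gaussian integral gives $\Delta_1(x)=\mathbb E\,\Delta_{s_*}\big(x+i(s_*^2-1)^{1/2}Z\big)$. Hence
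$$\|\Delta_1\|_\infty\le C\int\exp\Big(-\frac{y^2}{2(s_*^2-1)}-\frac{(L_n-|y|)_+^2}2\Big)dy\le CL_ne^{-L_n^2/(2s_*^2)} .$$
For large $n$, the priors $H$ and $\hat G$ are therefore $L$-close with $L=L_n/(2s_*)$.

*Decomposing the error rate.* Write each estimate as a unit-variance estimate plus independent noise $\zeta$, where $\zeta\mid s\sim N(0,s^2-1)$. Define
$$R(y,y')=P\big(d(y+\zeta,s)>d(y'+\zeta',s')\big),\qquad R_\pm(u,v)=R(u\pm v,\,u\mp v).$$
Monotonicity of $d$ gives $0\le R_-\le R_+\le1$. The $B$-rule condition gives $R_-\le P(\zeta-\zeta'>2v-B)$, which has a Gaussian tail in $v$. Splitting according to the order of the two unit-variance estimates, and using $w_2(x)+w_2(-x)=x^2$, we get
$$DR_2(d,H)=\mathcal D(R_+-R_-,H)+4\iint R_-\,S_H\,du\,dv,$$
where, with $y=u+v$ and $y'=u-v$,
$$S_H=\iint(\theta-\theta')^2\phi(y-\theta)\phi(y'-\theta')\,dH\,dH .$$
Lemma 3(a) bounds the first term by its value at $\hat G$ plus $Ce^{-\kappa L^2}$.

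For the second term, expand $\theta-\theta'=2v+(\theta-y)-(\theta'-y')$. This expresses $S_H$ as a finite sum of products $f_H^{(j)}(y)f_H^{(l)}(y')$ with $j,l\le2$. The coefficients are $O(1+v^2)$ and do not depend on $H$. Each derivative has $L^1$ norm at most $\|\phi^{(j)}\|_1$. By (7) and Cauchy's estimate, $\|f_H^{(j)}-f_{\hat G}^{(j)}\|_\infty\le CL^3e^{-L^2/2}$. Therefore
$$\iint R_-\,|S_H-S_{\hat G}|\,du\,dv\le CL^3e^{-L^2/2}.$$
Both remainders are bounded by a negative power of $n$. ∎
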